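\documentclass{llncs}
\usepackage{amsmath,amssymb,tikz}
\newcommand{\capa}{\mathsf{cap}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\mar}{\mathsf{mar}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\prv}{\mathsf{prev}}
\newcommand{\nxt}{\mathsf{next}}
\newtheorem{pr}{Problem}

\begin{document}
\title{Optimal popular maximum matchings:\\ one extra seat makes the problem hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
A hospitals/residents instance is a bipartite graph in which every vertex ranks its neighbors strictly and every hospital has a capacity. A maximum matching is a \emph{popular max-matching} if no maximum matching beats it in a vote among the vertices. Given edge costs, a cheapest popular max-matching can be found in polynomial time when all capacities are~1, and also when the instance has a perfect matching. Kavitha and Makino asked for a polynomial-time algorithm for all hospitals/residents instances and, more generally, for all many-to-many instances.

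We show that there is no such algorithm unless P${}={}$NP. Even if one hospital has capacity~2 and all other capacities are~1, it is NP-complete to decide whether a given edge lies in a popular max-matching, or in a popular matching. We also give a dichotomy in terms of the vacancies that popular max-matchings leave. The min-cost problem is NP-hard if a partially filled vertex shares its side with another vertex that has a vacancy, and it is polynomial otherwise. In every many-to-many instance, our algorithm finds a maximum matching of cost at most the optimum that no maximum matching outvotes by a factor of more than~2.
\end{abstract}

\section{Introduction}

Let $G=(A\cup B,E)$ be a bipartite graph with $n$ vertices and $m$ edges. Every vertex $x$ has a strict preference order over its neighbors and a capacity $\capa(x)\ge1$. A \emph{matching} is a set $M\subseteq E$ in which the set $M(x)$ of partners of each vertex $x$ has size at most $\capa(x)$. It is \emph{perfect} if equality holds everywhere. We call $G$ a \emph{many-to-many} instance. If all capacities in $A$ are~1, it is a \emph{hospitals/residents} instance, with residents $A$ and hospitals $B$. If all capacities are~1, it is a \emph{marriage} instance.

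An edge outside $M$ \emph{blocks} $M$ if each endpoint has a vacancy or prefers the other endpoint to one of its partners. A matching without blocking edges is \emph{stable}. Stable matchings always exist~\cite{GS62}, but they can have half the size of a maximum matching. When as many residents as possible must be placed, one needs a different way to choose among the maximum matchings. Popularity, which goes back to G\"ardenfors~\cite{Gar75}, lets the vertices vote.

We use the voting rule of Brandl and Kavitha~\cite{BK19}. In an \emph{election of $N$ against $M$}, each vertex $x$ takes the sets $M(x)\setminus N(x)$ and $N(x)\setminus M(x)$. It pads the smaller one with \emph{blanks}, which it ranks below all neighbors, until the sizes agree, and then it chooses a bijection between the two sets. Each resulting pair is a \emph{comparison} and gives one vote to the matching that supplies its better member. The \emph{margin} is the number of votes for $N$ minus the number of votes for $M$. Different bijections give different elections.

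\begin{definition}
A matching $M$ is \emph{popular} if no election of a matching against $M$ has positive margin. A maximum matching $M$ is a \emph{popular max-matching} if no election of a maximum matching against $M$ has positive margin.
\end{definition}

Here is an example with residents $r,t$ and hospitals $g,h$, where $\capa(g)=1$ and $\capa(h)=2$:
\begin{equation}\label{eq:example}
r:\ g\succ h\qquad\quad t:\ g\succ h\qquad\quad g:\ r\succ t\qquad\quad h:\ r\succ t.
\end{equation}
The matching $S=\{(r,g),(t,h)\}$ is stable. The matching $M=\{(r,h),(t,g)\}$ is blocked by $(r,g)$, yet it is a popular max-matching: it ties with $S$ by two votes to two, and it beats the remaining maximum matching $\{(r,h),(t,h)\}$ by two votes to one. Now add a hospital $s$ of capacity~1, adjacent only to $t$ and ranked last by~$t$. Then $N=\{(r,g),(t,s)\}$ beats $M$, with $r,g,s$ voting against $t,h$. So the vacancy at $s$ can be used to defeat $M$, while the vacancy at $h$ cannot.

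Popular max-matchings always exist, and there may be exponentially many. Given edge costs, one would like to find a cheapest one. Kavitha~\cite{Kav24} solved this problem in polynomial time for marriage instances. Kavitha and Makino~\cite{KM24} solved it for many-to-many instances that have a perfect matching. In~\cite[Section~4]{KM24} they pose the general hospitals/residents case and the general many-to-many case as open problems, and they credit Kamiyama with asking about the latter.

\subsection{Our problems, results, and techniques}

We study the following questions in instances with capacities.
\begin{enumerate}
\item[(1)] Can a min-cost popular max-matching be found efficiently?
\item[(2)] Can we decide efficiently whether a given edge lies in a popular max-matching, or in a popular matching?
\end{enumerate}
For marriage instances the answers are positive~\cite{CK18,Kav24}. A single additional seat changes both of them.

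\begin{itemize}
\item[$(*)$] \emph{Suppose one hospital has capacity~2 and all other capacities are~1. Then both problems in~(2) are NP-complete, and the least cost of a popular max-matching is NP-hard to approximate within any factor.}
\end{itemize}
This settles both problems of Kavitha and Makino. The result holds however the bijections in an election are chosen. The reduction also shows that the popular max-matching polytope can have extension complexity $2^{\Omega(m/\log m)}$, whereas for marriage instances it has a compact extended formulation~\cite{Kav24}.

We then determine which vacancies cause the hardness. A vertex has the same number of partners in all popular max-matchings. Call it \emph{deficient} if this number is below its capacity, and \emph{partially filled} if the number is also positive. Call the instance \emph{tame} if no partially filled vertex has another deficient vertex on its own side.

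\begin{itemize}
\item[$(**)$] \emph{A min-cost popular max-matching can be found in polynomial time in tame many-to-many instances. For every pattern of vacancies that is not tame, the problem is NP-hard.}
\end{itemize}
Marriage instances and instances with a perfect matching are tame. So are all hospitals/residents instances in which a maximum matching leaves at most one hospital seat vacant, however many residents remain unmatched. On an arbitrary instance, our algorithm returns a maximum matching of cost at most the optimum that gets at least a third of the votes in every election against a maximum matching.

\smallskip
The hardness proof builds on an idea of Cseh, Faenza, Kavitha, and Powers~\cite{CFKP22}. They encode truth assignments as stable matchings, using squares and consistency edges, so that an unsatisfied clause yields an alternating path from an unmatched vertex $s$ to a vertex $t$. A blocking edge placed behind $t$ is then compatible with popularity exactly when there is no such path. A second unmatched vertex keeps the rest of the matching stable. Our clause gadgets are a shortened version of theirs.

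This scheme cannot give hardness of (1) or (2) in marriage instances, where those problems are polynomial. What is new here is the way stability is enforced. We use the spare seat of the hospital $h$ in~\eqref{eq:example}, and make $h$ acceptable to every resident. This seat turns any blocking edge inside the clause gadgets into a defeat, but it is harmless to the blocking edge $(r,g)$. The vacancy at $s$, on the other hand, must be cut off from $(r,g)$. Thus prescribing the single edge $(r,h)$ imposes both stability and the absence of an $s$--$t$ path.

For the algorithm, we fill the vacancies with dummy vertices and apply the result of~\cite{KM24}. Padding is a standard device, but here the dummies must have strict preferences, so they vote. We use a parity argument to absorb their votes.

\subsection{Background and related results}

Kavitha~\cite{Kav14} proved that every marriage instance has a popular max-matching. Popularity was extended to instances with capacities by Brandl and Kavitha~\cite{BK19} and, with a fixed choice of bijections, by Nasre and Rawat~\cite{NR17}. Algorithms that find some popular max-matching in this setting follow from~\cite{CKTY24,NNRS22}.

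It was observed in~\cite{BK19} that a popular matching need not come from a popular matching of the marriage instance obtained by cloning vertices. Kavitha and Makino~\cite{KM24} name the analogous fact for maximum matchings as the obstacle to extending their method. The matching $M$ in~\eqref{eq:example} is an instance of this known phenomenon. For hospitals/residents instances with complete lists, they find a min-cost popular matching in polynomial time despite it~\cite{KMcomplete}.

In marriage instances, the popular edge problem was solved by Cseh and Kavitha~\cite{CK18}, and a version with critical vertices by Chatterjee and Nimbhorkar~\cite{CN22}. Finding a popular matching with two prescribed edges is NP-hard, and hence so is finding a min-cost popular matching~\cite{FKPZ19}. These hardness results do not carry over to popular max-matchings, as~\cite{Kav24} shows. Faenza and Kavitha~\cite{FK22} find, in marriage instances, a matching that is no more expensive than any popular matching and is outvoted by a factor of at most~2. They also prove a lower bound for the popular matching polytope. Our factor-2 guarantee and our polyhedral bound are modeled on these two results.

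\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects our tools. The algorithm is in Section~\ref{sec:algo} and the reduction is in Section~\ref{sec:hard}. Section~\ref{sec:cons} derives the inapproximability result, the dichotomy, and the polyhedral bound.

\section{Preliminaries}\label{sec:prelim}

We write $d_M(x)=|M(x)|$ and
\[\delta(M,N)=\sum_{x\in A\cup B}\max\{0,\,d_M(x)-d_N(x)\}.\]
If $M$ is a maximum matching, then $\delta(M,N)=0$ holds only when $d_M=d_N$. An election of $N$ against $M$ is also an election of $M$ against $N$, with the opposite margin. We use four tools.

\medskip\noindent{\bf 1) Elections against a stable matching.}
Stable matchings are popular~\cite{BK19,Gar75}. We need a quantitative form of the usual argument.

\begin{lemma}\label{lem:stable}
If $S$ is stable, then every election of a matching $N$ against $S$ has margin at most $-\delta(S,N)$.
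\end{lemma}
\begin{proof}
An edge $e\in N\setminus S$ takes part in two comparisons, one at each endpoint. As $e$ does not block $S$, one endpoint has no vacancy in $S$ and prefers all its partners in $S$ to the other endpoint. That vertex adds no blank on the side of $S$, so $e$ loses its comparison there. Hence the two comparisons of $e$ contribute at most~0. The comparisons that involve no edge of $N\setminus S$ pair an edge of $S$ with a blank. There are $\delta(S,N)$ of them, and $S$ wins them all.\qed
\end{proof}

\noindent{\bf 2) The trails of an election.}
Fix an election of $N$ against $M$. Link two edges of $M\oplus N$ if they are compared with each other at a common endpoint. This splits $M\oplus N$ into alternating \emph{trails}, which may repeat vertices. A trail is either \emph{closed}, or it is \emph{open} and has a comparison with a blank at each end. Let $\mar(T)$ be the contribution of the comparisons of a trail $T$ to the margin.

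\begin{lemma}\label{lem:trails}
Let $M$ and $N$ be maximum matchings, and let $T$ be a trail of an election of $N$ against $M$.
\begin{enumerate}
\item $M\oplus T$ is a maximum matching, and the comparisons of $T$ form an election of $M\oplus T$ against $M$.
\item If $T$ is open, it has $2k$ edges and $2k+1$ comparisons for some $k\ge1$. It runs from a vertex $x$ with $d_N(x)>d_M(x)$ to a vertex $y$ on the same side with $d_N(y)<d_M(y)$. Passing from $M$ to $M\oplus T$ raises the degree of $x$ by one, lowers that of $y$ by one, and changes no other degree.
\end{enumerate}
The number of open trails is $\delta(M,N)$.
\end{lemma}
\begin{proof}
At any vertex $x$, exactly $|d_N(x)-d_M(x)|$ edges are compared with blanks, and all of them belong to the matching with the larger degree at $x$. So the degrees of $x$ in $M\oplus T$ and in $N\oplus T$ lie between $d_M(x)$ and $d_N(x)$, and both sets are matchings. Their sizes add up to $|M|+|N|$, so both are maximum. The comparisons of $T$ at $x$ have blanks on at most one side, so they form a valid bijection for $M\oplus T$ and $M$. This proves part~1.

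It follows that $T$ has equally many edges from $M$ and from $N$. An open trail therefore has even length, with an edge of $N$ at one end and an edge of $M$ at the other. As $G$ is bipartite, part~2 follows. Finally, each open trail contains exactly one of the $\delta(M,N)$ comparisons between an edge of $M$ and a blank.\qed
\end{proof}

\noindent{\bf 3) The vacancy pattern.}
The next lemma includes a statement of ``rural hospitals'' type; see~\cite{BK19} for its counterpart for max-size popular matchings.

\begin{lemma}\label{lem:parity}
If $M$ is a popular max-matching and $N$ is a maximum matching, then every election of $N$ against $M$ has margin at most $-\delta(M,N)$. Consequently, all popular max-matchings have the same degrees.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:trails}, every trail satisfies $\mar(T)\le0$. For each of the $\delta(M,N)$ open trails, $\mar(T)$ is odd, and so it is at most $-1$. This gives the bound. If $N$ is also a popular max-matching, the margin is at least~0, and hence $\delta(M,N)=0$.\qed
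\end{proof}

Let $d$ be this common degree vector. A vertex $x$ is \emph{full} if $d(x)=\capa(x)$, \emph{deficient} if $d(x)<\capa(x)$, and \emph{partially filled} if $0<d(x)<\capa(x)$. The \emph{vacancy pattern} of $G$ lists, for each side, the multiset of pairs $(d(x),\capa(x))$ over the deficient vertices $x$. Whether $G$ is tame depends only on its pattern.

\medskip\noindent{\bf 4) Two known algorithms.}
These are needed only in Section~\ref{sec:algo}. The first is the theorem of Cs\'aji, Kir\'aly, Takazawa, and Yokoi on popular maximum-weight common independent sets under two-sided preferences, applied with unit weights and a uniform matroid at each vertex. See also~\cite{NNRS22}.

\begin{theorem}[\cite{CKTY24}]\label{thm:exists}
Every many-to-many instance has a popular max-matching, and one can be found in polynomial time.
\end{theorem}

\begin{theorem}[\cite{KM24}]\label{thm:perfect}
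In a many-to-many instance that has a perfect matching, a min-cost popular max-matching can be found in polynomial time, for arbitrary edge costs.
\end{theorem}

To illustrate these notions, take the example~\eqref{eq:example} with the hospital $s$ added. The election of $N$ against $M$ has the single open trail $\langle s,t,g,r,h\rangle$, with four edges, five comparisons, and margin~1. The deficient vertices are $h$ and $s$, with pairs $(1,2)$ and $(0,1)$. This is the smallest pattern that is not tame.

\section{Finding a cheap maximum matching that is popular or nearly popular}\label{sec:algo}

\begin{pr}\label{pr:cost}
\textsf{Input:} A many-to-many instance $G=(A\cup B,E)$ and a function $\cost:E\to\mathbb{Q}$.\\
\textsf{Find:} A popular max-matching of minimum cost.
\end{pr}

Let $\opt$ be this minimum. We may assume that all capacities are at most $n$, since lowering a larger capacity to $n$ affects neither the matchings, nor the elections, nor tameness. We compute $d$ by Theorem~\ref{thm:exists} and build an instance $G^+$ as follows.
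\begin{itemize}
\item For every deficient vertex $x$, add $\capa(x)-d(x)$ \emph{dummies} of capacity~1 to the opposite side. We call $x$ their \emph{home}.
\item A dummy is adjacent to all original vertices on the side of its home. It ranks the full vertices first, then its home, and then the other deficient vertices. The order within each group is arbitrary.
\item Every original vertex appends the adjacent dummies to the end of its list, in any order.
\end{itemize}
Let $F$ be the set of edges that join dummies to their homes. If $M$ is a matching of $G$ with $d_M=d$, then $M\cup F$ is perfect in $G^+$. Conversely, if $N^+$ is perfect in $G^+$, then $N^+\cap E$ has $\sum_{a\in A}d(a)$ edges, so it is a maximum matching of~$G$.

\begin{lemma}\label{lem:up}
If $M$ is a popular max-matching of $G$, then $M\cup F$ is a popular max-matching of $G^+$.
\end{lemma}
\begin{proof}
Fix an election of a perfect matching $N^+$ against $M\cup F$, and let $N=N^+\cap E$. A dummy votes only if it \emph{leaves} its home and \emph{arrives} at another vertex in $N^+$. It votes for $N^+$ if that vertex is full, and against $N^+$ otherwise.

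Suppose the comparisons of an original vertex $x$ involve both a leaving dummy and an arriving dummy. Then $x$ is a home, so it is deficient. We remove one dummy of each kind from the comparisons of $x$.
\begin{itemize}
\item If $x$ compares two dummies with each other, we delete that comparison.
\item Otherwise we pick one dummy of each kind. Each is compared with an original neighbor and loses, so these two votes cancel. We replace the two comparisons by one comparison between the two original neighbors.
\end{itemize}
In both cases the margin drops by at most~1. We also discard the vote cast by the arriving dummy. As $x$ is deficient, this raises the margin by~1. So the step as a whole does not decrease the margin.

Repeat the step as long as possible. At the end, each original vertex has dummies on at most one side of its comparisons. Reading them as blanks, we get an election of $N$ against $M$ in $G$. Its margin is at most $-\delta(M,N)$ by Lemma~\ref{lem:parity}. It remains to add the votes of dummies that were not discarded. The number of dummies that vote for $N^+$ is
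\[\sum_{x\text{ full}}\bigl(d(x)-d_N(x)\bigr)\le\delta(M,N).\]
Hence the original margin was at most~0.\qed
\end{proof}

\begin{lemma}\label{lem:down}
Let $M\subseteq E$ be such that $M\cup F$ is a popular max-matching of $G^+$. Let $T$ be a trail of an election of a maximum matching of $G$ against $M$. Then either $\mar(T)\le0$, or $T$ is open, $\mar(T)=1$, and $G$ is not tame.
\end{lemma}
\begin{proof}
Since $M\cup F$ is perfect, $d_M=d$ and $M$ is a maximum matching. If $T$ is closed, then $(M\oplus T)\cup F$ is perfect. The comparisons of $T$ form an election of this matching against $M\cup F$, so $\mar(T)\le0$.

Let $T$ be open, running from $x$ to $y$ as in Lemma~\ref{lem:trails}. Then $x$ is deficient, so it is the home of some dummy $z$. Take $(M\oplus T)\cup F$ and move $z$ from $x$ to $y$. The result is a perfect matching of $G^+$. We get an election of it against $M\cup F$ by putting $z$ in place of the two blanks of $T$ and adding the vote of $z$.

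If $y$ is full, this election has margin $\mar(T)+1$, so $\mar(T)\le-1$. If $y$ is deficient, it has margin $\mar(T)-1$, so $\mar(T)\le1$. In the latter case $y$ is partially filled, because it has an edge of $M$. Since $x\neq y$ is a deficient vertex on the same side, $G$ is not tame.\qed
\end{proof}

\paragraph{The algorithm.}
Let $C=\sum_{e\in E}|\cost(e)|$. Give cost~0 to the edges of $F$ and cost $2C+1$ to all other edges at dummies. Use Theorem~\ref{thm:perfect} to compute a min-cost popular max-matching $M^+$ of $G^+$, and return $M=M^+\cap E$.

By Lemma~\ref{lem:up}, we have $\cost(M^+)\le\opt\le C$. So $M^+$ uses no edge of cost $2C+1$. Hence $M^+=M\cup F$ and $\cost(M)\le\opt$.

Now consider an election of a maximum matching $N$ against $M$. By Lemmas~\ref{lem:trails} and~\ref{lem:down}, a trail with positive margin gives $k+1$ votes to $N$ and $k$ votes to $M$, for some $k\ge1$. If $G$ is tame, there is no such trail. Summing over all trails proves the following.

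\begin{theorem}\label{thm:algo}
Given a many-to-many instance $G$ with edge costs, we can find in polynomial time a maximum matching $M$ with $\cost(M)\le\opt$ such that, in every election against $M$, a maximum matching gets at most twice as many votes as $M$. If $G$ is tame, then $M$ is a min-cost popular max-matching.
\end{theorem}

\section{Finding a popular max-matching with a given edge}\label{sec:hard}

\begin{pr}\label{pr:edge}
\textsf{Input:} A hospitals/residents instance $G$ and an edge $e$.\\
\textsf{Decide:} Whether some popular max-matching of $G$ contains $e$.
\end{pr}

\begin{theorem}\label{thm:edge}
Problem~\ref{pr:edge} is NP-complete on instances where one hospital has capacity~2 and all other capacities are~1. The same holds with ``popular matching'' in place of ``popular max-matching''.
\end{theorem}

We reduce from satisfiability of formulas in which each clause is \emph{positive} (no variable is negated) or \emph{negative} (every variable is negated). Any 3SAT formula can be put in this form, as in~\cite{CFKP22}: replace each literal $\neg w$ by a new variable $w'$, and add the clauses $w\vee w'$ and $\neg w\vee\neg w'$.

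Let $\phi$ be such a formula, with the positive clauses listed first. An \emph{occurrence} is a pair $o=(i,j)$ that stands for the $j$-th literal of the $i$-th clause. A positive and a negative occurrence of the same variable are \emph{opposite}. A set $X$ of occurrences is \emph{consistent} if it contains no two opposite occurrences, and \emph{covering} if it contains an occurrence from every clause. Clearly $\phi$ is satisfiable if and only if some $X$ is consistent and covering.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,
 res/.style={circle,fill,inner sep=1.8pt},
 hos/.style={circle,draw,fill=white,inner sep=1.8pt},
 sq/.style={draw,minimum size=16pt}]
\node[hos,label=left:$s$] (s) at (0,0) {};
\node[res,label=above:$u$] (u) at (1,0.8) {};
\node[hos,label=above:$v$] (v) at (2,0.8) {};
\node[sq] (p1) at (3.3,0.8) {};
\node[sq] (p2) at (4.8,0.8) {};
\node[sq] (p3) at (6.3,0.8) {};
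\node[sq] (n1) at (3.3,-0.8) {};
\node[sq] (n2) at (5.6,-0.8) {};
\node[res,label=above:$t$] (t) at (7.8,0) {};
\node[hos,label=above:$g$] (g) at (8.9,0.8) {};
\node[res,label=right:$r$] (r) at (10,0) {};
\node[hos,label=below:$h$] (h) at (8.9,-0.8) {};
\draw (s)--(u) (v)--(p1) (p1)--(p2) (p2)--(p3) (p3)--(t);
\draw (s)--(n1) (n1)--(n2) (n2)--(t) (g)--(r) (t)--(h);
\draw[line width=2.2pt] (u)--(v) (t)--(g) (r)--(h);
\draw[dashed] (p2)--(n2);
\end{tikzpicture}
\caption{The instance $G_\phi$, with a positive clause above and a negative clause below. Boxes are squares, the dashed line is a consistency edge, and the bold edges belong to every $M_X$. The hospital $h$ has capacity~2 and is also adjacent to all other residents.}
\label{fig:high}
\end{figure}

Fig.~\ref{fig:high} shows the instance $G_\phi$. It has residents $r,t,u$ and hospitals $g,h,s,v$. For every occurrence $o$ it also has a \emph{square}, which is a 4-cycle on residents $a_o,a'_o$ and hospitals $b_o,b'_o$. The squares of each clause are joined in series. We set $\capa(h)=2$, and all other capacities are~1. The edges and preferences are listed in Section~\ref{sec:lists}. For a set $X$ of occurrences, define
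\begin{align*}
K_X&=\{(u,v)\}\cup\bigcup_{o\in X}\{(a_o,b'_o),(a'_o,b_o)\}\cup\bigcup_{o\notin X}\{(a_o,b_o),(a'_o,b'_o)\},\\
S_X&=K_X\cup\{(r,g),(t,h)\},\\
M_X&=K_X\cup\{(r,h),(t,g)\}.
\end{align*}
Both $S_X$ and $M_X$ match all residents, so they are maximum matchings. Their only vacancies are one seat at $s$ and one seat at $h$.

We label the edges outside a matching as in~\cite{HK13}. An endpoint says $+$ if it has a vacancy or prefers the other endpoint to one of its partners, and it says $-$ otherwise. Thus an edge is labeled $(+,+)$, in which case it is blocking, or $(-,-)$, or it is \emph{mixed}. We set $\wt(e)=2$, $-2$, or $0$, respectively. The first lemma describes the stable matchings $S_X$ and their $s$--$t$ paths.

\begin{lemma}\label{lem:paths}
Let $X$ be a set of occurrences. Every edge not incident to $g$ or $h$ has the same label for $S_X$ and for $M_X$. Moreover:
\begin{enumerate}
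\item If $X$ is consistent, then $S_X$ is stable and $(r,g)$ is the only edge that blocks $M_X$.
\item If $X$ is not covering, there is a path from $s$ to $t$ that avoids $r,g,h$ and alternates between mixed edges and edges of $K_X$, beginning and ending with a mixed edge.
\item If $X$ is covering, there is a vertex set $Z$, consisting of $s,u,v$ and some whole squares, such that every edge between a hospital in $Z$ and a resident outside $Z$ is labeled $(-,-)$.
\end{enumerate}
\end{lemma}

Call a matching \emph{good} if it is $S_X$ for a consistent $X$, or $M_X$ for a consistent and covering $X$. The second lemma determines all popular matchings of $G_\phi$.

\begin{lemma}\label{lem:good}
Every good matching is popular. For every other matching $M$, there is a maximum matching $N$ such that all elections of $N$ against $M$ have positive margin.
\end{lemma}

So the popular matchings and the popular max-matchings of $G_\phi$ are exactly the good matchings. One of them contains $(r,h)$ if and only if $\phi$ is satisfiable. This proves the hardness in Theorem~\ref{thm:edge}. Both parts of Lemma~\ref{lem:good} hold for all choices of bijections. The hardness therefore also applies to the rule of~\cite{NR17} and to the weak popularity of~\cite{BK19}.

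For membership in NP, we test a given matching $M$ as follows. Let $h$ be the hospital of capacity~2, and try all $O(n^2)$ choices of $N(h)$ together with the bijection at $h$. This fixes the votes of $h$ and of the residents in $N(h)$. All other vertices have capacity~1, so their contribution to the margin is an affine function of the incidence vector of the rest of $N$. A weighted matching algorithm maximizes this function over all matchings, or over all matchings of the required size.

It remains to give the preference lists and to prove the two lemmas.

\subsection{The preference lists}\label{sec:lists}

Let $o=(i,j)$. If $j>1$, put $\prv(o)=b_{(i,j-1)}$. If $j=1$, put $\prv(o)=v$ when $o$ is positive and $\prv(o)=s$ when $o$ is negative. Put $\nxt(o)=t$ if $o$ is last in its clause, and $\nxt(o)=a_{(i,j+1)}$ otherwise. Below, square brackets denote a set of vertices in an arbitrary strict order, and $\bar o$ ranges over the occurrences opposite to $o$.

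For a positive occurrence $o$, the lists are
\begin{align*}
a_o&:\ b'_o\succ\prv(o)\succ b_o\succ h & b_o&:\ a_o\succ a'_o\succ\nxt(o)\\
a'_o&:\ b_o\succ b'_o\succ h & b'_o&:\ a'_o\succ[\,a'_{\bar o}\,]\succ a_o,
\end{align*}
with one exception: if $\nxt(o)=t$, the list of $b_o$ is $t\succ a_o\succ a'_o$.

For a negative occurrence $o$, the lists are
\begin{align*}
a_o&:\ b_o\succ b'_o\succ\prv(o)\succ h & b_o&:\ a'_o\succ\nxt(o)\succ a_o\\
a'_o&:\ b'_o\succ[\,b'_{\bar o}\,]\succ b_o\succ h & b'_o&:\ a_o\succ a'_o.
\end{align*}

The remaining lists are
\begin{align*}
r&:\ g\succ h & g&:\ r\succ t\\
t&:\ g\succ h\succ[\,b_o:\nxt(o)=t\,] & h&:\ r\succ t\succ[\text{all other residents}]\\
u&:\ v\succ s\succ h & v&:\ u\succ[\,a_o:\prv(o)=v\,]\\
 & & s&:\ u\succ[\,a_o:\prv(o)=s\,].
\end{align*}

The edges $(a'_{\bar o},b'_o)$ with $o$ positive are the \emph{consistency edges}. The \emph{gate} of $o$ is the edge $(a_o,\prv(o))$ if $o$ is positive, and the edge $(\nxt(o),b_o)$ if $o$ is negative.

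\subsection{Proof of Lemma~\ref{lem:paths}}

The following labels can be read off the lists. They cover all non-matching edges, and (L1)--(L5) hold for both $S_X$ and $M_X$.
\begin{itemize}
\item[(L1)] The two non-matching edges of each square are mixed.
\item[(L2)] The gate of $o$ is labeled $(-,-)$ if $o\in X$, and it is mixed otherwise. Indeed, its endpoint outside the square of $o$ always says $-$, and its endpoint inside says $+$ exactly when $o\notin X$.
\item[(L3)] On a consistency edge, each endpoint says $+$ exactly when its own occurrence is in $X$.
\item[(L4)] An edge $(t,b_o)$ with $o$ positive is mixed.
\item[(L5)] On a non-matching edge at $s$ or $h$, the hospital says $+$ and the resident says~$-$.
\item[(L6)] For $S_X$, the edge $(t,g)$ is mixed. For $M_X$, the edge $(r,g)$ is labeled $(+,+)$.
\end{itemize}
The labels of edges away from $g$ and $h$ agree for the two matchings, since $t$ ranks both $g$ and $h$ above its other neighbors. Part~1 is immediate from (L1)--(L6).

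For part~2, suppose $X$ misses the $i$-th clause, which has $\ell$ literals. If the clause is positive, take the path
\[\langle s,\,u,\,v,\,a_{(i,1)},\,b_{(i,1)},\,\dots,\,a_{(i,\ell)},\,b_{(i,\ell)},\,t\rangle.\]
If it is negative, take the same sequence without $u$ and $v$. Every second edge lies in $K_X$, and the others are mixed by (L2), (L4), and (L5).

For part~3, let $Z$ consist of $s,u,v$ and the squares of
\begin{itemize}
\item the positive occurrences $(i,j)$ such that $(i,j')\notin X$ for all $j'\le j$, and
\item the negative occurrences $(i,j)$ such that $(i,j')\in X$ for some $j'\ge j$.
\end{itemize}
Consider an edge that has its hospital in $Z$ and is not labeled $(-,-)$. We show that its resident is in $Z$. This is clear for $(u,v)$ and for edges within a square. The other cases are as follows.
\begin{itemize}
\item The hospital is $s$. The resident is $u$ or lies in the first square of a negative clause. That square is in $Z$ because $X$ is covering.
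\item The hospital is $v$. The edge is the gate of a positive occurrence $(i,1)$. By (L2) we have $(i,1)\notin X$, so its square is in $Z$.
\item The hospital is $b_o$ with $o=(i,j)$ positive. As the square of $o$ is in $Z$ and $X$ is covering, $o$ is not last in its clause. So the edge is the gate of $(i,j+1)$. By (L2) we have $(i,j+1)\notin X$, so its square is in $Z$.
\item The hospital is $b'_o$ with $o$ positive. The edge is a consistency edge $(a'_{\bar o},b'_o)$, and $o\notin X$. By (L3) we have $\bar o\in X$, so the square of $\bar o$ is in $Z$.
\item The hospital is $b_o$ with $o=(i,j)$ negative. The edge is the gate of $o$, so $o\notin X$ by (L2). Hence $(i,j')\in X$ for some $j'>j$. So $(i,j+1)$ exists, and its square is in $Z$.\qed
\end{itemize}

\subsection{Proof of Lemma~\ref{lem:good}}\label{sec:good}

We prove the two statements of the lemma in turn.

\paragraph{Good matchings are popular.}
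If $X$ is consistent, then $S_X$ is stable, and so it is popular by Lemma~\ref{lem:stable}. Now let $X$ be consistent and covering, let $M=M_X$, and fix an election of an arbitrary matching $N$ against $M$.

For $x\in\{s,h\}$, let $W_x=M(x)\setminus N(x)$ and $Y_x=N(x)\setminus M(x)$. The hospital $x$ prefers every member of $W_x$ to every member of $Y_x$. So its votes contribute $-|W_x|+\max\{0,|Y_x|-|W_x|\}$ to the margin. By (L5), every resident in $Y_x$ votes for $M$. Thus $x$ and $Y_x$ together contribute
\[\eta_x=-|W_x|-\min\{|W_x|,|Y_x|\}.\]
All vertices other than $s$ and $h$ have capacity~1 and are matched in $M$. Let $\lambda$ be the number of them that are unmatched in $N$. Let $N'$ be the set of edges of $N\setminus M$ that are not incident to $s$ or $h$. The margin equals
\[\eta_s+\eta_h-\lambda+\sum_{e\in N'}\wt(e).\]

Suppose it is positive. By part~1 of Lemma~\ref{lem:paths}, the only term that can be positive is $\wt(r,g)=2$. So $(r,g)\in N$. Then $r\in W_h$, and hence $\eta_h\le-1$. The margin can now be positive only if $\eta_h=-1$ and all remaining terms vanish. Therefore $Y_h=\emptyset$, every resident is matched in $N$, and $N$ has no edge labeled $(-,-)$.

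Take the set $Z$ from part~3 of Lemma~\ref{lem:paths}, and let $q$ be the number of squares outside $Z$. Consider $t$ together with the $2q$ residents of these squares. In $N$, none of them is matched to a hospital in $Z$, since such an edge is labeled $(-,-)$. None is matched to $g$, which has $r$, or to $h$, since $Y_h=\emptyset$. So these $2q+1$ residents are matched to the $2q$ hospitals of the squares outside $Z$, which is impossible. Hence $M$ is popular.

\paragraph{All other matchings are beaten.}
Let $M$ be a matching against which no maximum matching wins all elections. We show in four steps that $M$ is good. In Steps~2--4, every vertex makes at most one comparison, so the election is unique.

\smallskip\noindent\emph{Step 1: the degrees.}
The matching $S_\emptyset$ is stable and maximum. By Lemma~\ref{lem:stable}, it wins all elections against $M$ unless $\delta(S_\emptyset,M)=0$. So $M$ has the same degrees as $S_\emptyset$. That is, all residents are matched, $s$ is empty, and every other hospital has exactly one resident.

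\smallskip\noindent\emph{Step 2: $M$ is $S_X$ or $M_X$ for some $X$.}
Suppose $t$ is matched to some $b_o$. Moving $t$ to the vacant seat of $h$ gives a maximum matching that wins, with $t,h$ against $b_o$. So $t$ is matched to $g$ or $h$, and $r$ is matched to the other one.

It follows that $M$ restricts to a perfect matching on the union of the following blocks: first $\{u,v\}$, and then the squares in lexicographic order of their occurrences. Each block has equally many residents and hospitals. Every edge between two blocks has its hospital in the earlier block; for consistency edges this holds because the positive clauses come first. By induction along the order, $M$ matches every block within itself. A square has exactly two perfect matchings, so $M\supseteq K_X$ for some $X$.

\smallskip\noindent\emph{Step 3: $X$ is consistent.}
Suppose $X$ contains a positive occurrence $o$ and an opposite occurrence $\bar o$. Move $a_o$ from $b'_o$ to the vacant seat of $h$, and move $a'_{\bar o}$ from $b_{\bar o}$ to $b'_o$. The result is a maximum matching. It wins, with $h,b'_o,a'_{\bar o}$ against $a_o,b_{\bar o}$.

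\smallskip\noindent\emph{Step 4: if $M=M_X$, then $X$ is covering.}
Otherwise, take the path from part~2 of Lemma~\ref{lem:paths} and extend it by $\langle t,g,r,h\rangle$ to a path $\rho$. Then $M\oplus\rho$ is a maximum matching. In its election against $M$, each mixed edge contributes~0, the edge $(r,g)$ contributes~2, and $h$ contributes~$-1$. The margin is~1, a contradiction.\qed

\section{Hardness of the min-cost problem and further consequences}\label{sec:cons}

\subsection{Min-cost popular max-matchings}

In $G_\phi$, give cost~1 to $(r,g)$ and cost~0 to all other edges. By Lemma~\ref{lem:good}, we have $\opt=0$ if $\phi$ is satisfiable and $\opt=1$ otherwise. This answers the questions of~\cite{KM24}.

\begin{theorem}\label{thm:cost}
Problem~\ref{pr:cost} is NP-hard, and it is NP-hard to approximate within any factor. This holds for hospitals/residents instances in which one hospital has capacity~2, all other capacities are~1, one edge has cost~1, and all other edges have cost~0.
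\end{theorem}

In a marriage instance, one can decide in polynomial time whether an unstable popular matching exists~\cite{CFKP22}. The unstable popular matchings of $G_\phi$ are exactly the good matchings of the form $M_X$. So this problem also becomes hard.

\begin{corollary}
It is NP-complete to decide whether a hospitals/residents instance with one hospital of capacity~2, and all other capacities~1, has an unstable popular matching.
\end{corollary}

\subsection{A dichotomy for vacancy patterns}

The instance $G_\phi$ has the smallest pattern that is not tame. We now extend the hardness to all such patterns.

\begin{theorem}\label{thm:dichotomy}
Fix a vacancy pattern. On the instances with this pattern, Problem~\ref{pr:cost} is solvable in polynomial time if the pattern is tame, and it is NP-hard otherwise.
\end{theorem}
\begin{proof}
The first statement follows from Theorem~\ref{thm:algo}. If the pattern is not tame, then one side, say $B$, has two entries $(d_1,c_1)$ and $(d_2,c_2)$ with $0<d_1<c_1$ and $0\le d_2<c_2$. In $G_\phi$, set $\capa(h)=c_1$ and $\capa(s)=c_2$. Attach $d_1-1$ new residents to $h$ and $d_2$ new residents to $s$. Each new resident has no other neighbor, and its hospital ranks it above all old residents. Let $P$ be the set of new edges.

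We claim that the popular max-matchings are the sets $M\cup P$ with $M$ good. These sets match all residents and leave vacancies at both $s$ and $h$, so the labels (L1)--(L6) are unchanged. The first half of Section~\ref{sec:good} does not use the values of $\capa(s)$ and $\capa(h)$. It needs only that each of $s$ and $h$ prefers its partners to its other neighbors, and this holds for $M_X\cup P$. So all these sets are popular.

Conversely, $S_\emptyset\cup P$ is stable and maximum. By Step~1, every popular max-matching has the same degrees as $S_\emptyset\cup P$, and so it contains $P$. Steps~2--4 then apply with $P$ added to every matching. This proves the claim.

Thus the deficient vertices are $h$ and $s$, with the two required entries. We realize each further entry $(d',c')$ by a separate star. Its center has capacity $c'$ and lies on the appropriate side, and it has $d'$ leaves of capacity~1. Every maximum matching contains all edges of these stars, so they do not affect elections between maximum matchings. With cost~1 on $(r,g)$ and cost~0 elsewhere, we again have $\opt=0$ if and only if $\phi$ is satisfiable.\qed
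\end{proof}

\subsection{The popular max-matching polytope}

The popular max-matching polytope is the convex hull of the incidence vectors of the popular max-matchings. The \emph{extension complexity} of a polytope is the least number of facets of a polytope that projects onto it. It does not increase when we pass to a face or to a projection. G\"o\"os, Jain, and Watson~\cite{GJW18} constructed a family of bounded-degree graphs $H$ on $k$ vertices whose independent set polytopes have extension complexity $2^{\Omega(k/\log k)}$. We transfer this bound through a face, following the approach of~\cite{FK22}.

\begin{theorem}
There is a family of hospitals/residents instances with $m$ edges, one hospital of capacity~2, and all other capacities~1, whose popular max-matching polytopes have extension complexity $2^{\Omega(m/\log m)}$.
\end{theorem}
\begin{proof}
Take a graph $H$ as above. For every vertex $w$ of $H$, create the clause $w\vee\hat w$, where $\hat w$ is a new variable, and let $o(w)$ be the occurrence of $w$ in it. For every edge $ww'$ of $H$, create the clause $\neg w\vee\neg w'$. The resulting instance $G_\phi$ has $m=\Theta(k)$ edges.

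Consider the face of the polytope on which the coordinate of $(r,h)$ equals~1. By Lemma~\ref{lem:good}, its vertices are the matchings $M_X$ with $X$ consistent and covering. Project the face onto the coordinates of the edges $(a_{o(w)},b'_{o(w)})$. This maps $M_X$ to the incidence vector of $I_X=\{w:o(w)\in X\}$.

The set $I_X$ is independent. Indeed, if it contained both ends of an edge $ww'$, then by consistency $X$ would miss the clause $\neg w\vee\neg w'$. Conversely, let $I$ be an independent set. Set the variables in $I$ and all variables $\hat w$ to true, and set the others to false. The occurrences of true literals form a consistent and covering set $X$ with $I_X=I$. So the face projects onto the independent set polytope of $H$.\qed
\end{proof}

\subsubsection{Conclusions and an open problem.}
With capacities, the min-cost popular max-matching problem is NP-hard, and it has no compact linear formulation. Unless P${}={}$NP, the tame vacancy patterns are exactly the tractable ones. The hardness comes from a partially filled hospital that gains one resident and loses another: it compares the two directly, whereas two separate hospitals would cast votes that cancel. For arbitrary instances, Theorem~\ref{thm:algo} achieves cost at most $\opt$ while losing elections by a factor of at most~2. We do not know the smallest factor that can be achieved in polynomial time.

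\end{document}
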